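# Avoiding Gravitino Overproduction When the Inflaton Is Heavier Than the Supersymmetry Breaking Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakayama, Takahashi and Yanagida showed that gravitino production in inflaton decay is suppressed if the inflaton is heavier than the supersymmetry breaking field but lighter than the hidden hadrons. In their model the Polonyi problem confines this window to inflaton masses below $3\times10^{13}$ GeV for a 100 TeV gravitino. We remove the upper limit. In our model the supersymmetry breaking field gets its mass at tree level from a U(1) gauge interaction, and the hadrons decay into the visible sector. For generic Planck-suppressed couplings, the direct production rate above the old threshold falls by more than four orders of magnitude, even when every hidden state is kinematically accessible. The non-thermal yield then does not exceed the thermal one. In particular, smooth hybrid inflation becomes compatible with pure gravity mediation.

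## 1. Introduction

In pure gravity mediation [1] the gravitino has mass $m_{3/2}=10^2$–$10^3$ TeV and decays before nucleosynthesis. Each decay leaves one lightest superparticle (LSP), so the gravitino number-to-entropy ratio must obey $m_{\rm LSP}Y_{3/2}\lesssim4\times10^{-10}$ GeV. Scatterings in the plasma give [2]

$$Y^{\rm (th)}_{3/2}\simeq2\times10^{-12}\,\frac{T_{\rm R}}{10^{10}\ {\rm GeV}},\tag{1}$$

which allows reheating temperatures $T_{\rm R}$ up to about $3\times10^9$ GeV, depending on the LSP mass.

An inflaton $\phi$ with a vacuum expectation value (VEV) is a second source of gravitinos [3, 4, 5]. Building on Ref. [6], Nakayama, Takahashi and Yanagida (NTY) [7] showed that this source is suppressed if the supersymmetry (SUSY) breaking field $z$ is charged under a symmetry and

$$m_{3/2}\ll m_z\ll m_\phi\lesssim\Lambda .\tag{2}$$

Here $\Lambda$ is the dynamical scale. The last inequality forbids decays into hidden hadrons.

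This window cannot be widened at will. NTY use the IYIT model [8], where for $m_{3/2}=100$ TeV a single Yukawa coupling $\lambda$ fixes both $\Lambda\simeq8\times10^{12}\lambda^{-1/2}$ GeV and $m_z\simeq8\times10^9\lambda^{5/2}$ GeV. Oscillations of $z$ give fewer gravitinos than (1) only if $m_z\gtrsim3\times10^8$ GeV. Hence $\lambda\gtrsim0.3$, and the hadron threshold $2\Lambda$ lies below $3\times10^{13}$ GeV. Smooth hybrid inflation [9] and much of hybrid inflation lie above it.

We show that the last inequality in (2) can be dropped. Three ingredients are needed:

1. The mass of $z$ comes from vector exchange, so $\lambda$ can be very small.
2. The hadrons decay into visible particles instead of gravitinos.
3. The Higgs mode that sets the vector mass can be lighter than the inflaton. It then cannot follow the inflaton oscillation.

With coefficients of order one set to unity, the yield from direct inflaton decay satisfies

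$$Y^{(\phi)}_{3/2}\lesssim0.5\,Y^{\rm(th)}_{3/2}\qquad{\rm for}\quad m_\phi\gtrsim3\times10^{13}\ {\rm GeV}.\tag{3}$$

Two fixed sets of hidden couplings cover this range, one below and one above $3\times10^{14}$ GeV. The second requires an inflationary Hubble scale $H_{\rm inf}\lesssim10^{12}$ GeV, which in the usual small-field models follows from the thermal bound. For the NTY model, the same estimate gives $10^4$–$10^5$ in place of 0.5 just above threshold.

Let us place this among earlier results. The window (2) was also used in Ref. [10]. Later studies of a stabilized $z$ [11] work in an effective theory valid below the hidden thresholds. The escapes we know of above threshold use a symmetry acting on the inflaton, a sequestered Kähler potential with conformal dynamics, or late entropy production [5], a no-scale Kähler potential [12], or a modified inflaton sector [13]. We use none of these. Tree-level scalar masses from vector exchange, and F-term breaking with a gauged U(1), are well known [14]. The suppression of decays through a light field is the idea of Ref. [6], which we apply to a second field. The new result is that these ingredients together remove the threshold condition.

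Section 2 computes the decay rates in the perturbative part of the model. Section 3 treats coherent oscillations, supplies the strong dynamics and derives the constraints. Section 4 concludes, and the Appendix derives the rate formulas.

## 2. Gravitino production with a gauged SUSY breaking field

We introduce an anomaly-free U(1) with gauge coupling $g$. The fields $z,\Phi_+$ have charge $+1$, the fields $\bar z,\Phi_-$ have charge $-1$, and $S,N$ are neutral. The superpotential is

$$W=m_z z\Phi_-+yS(\Phi_+\Phi_--v^2)+\bar z\Phi_+\Big(y'N+\frac{LH_u}{M_P}\Big)+W_0,\tag{4}$$

with $M_P=2.4\times10^{18}$ GeV and $W_0=m_{3/2}M_P^2$. The R-charges are 2 for $z,S$, 1 for $\bar z,N,L$, and 0 for $\Phi_\pm,H_{u,d}$. Section 3.2 generates $m_z$ dynamically. We assume there is no kinetic mixing with hypercharge. None arises at one loop, since no field carries both charges.

The hidden scalar potential in the rigid limit is

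$$\begin{aligned}V={}&m_z^2|\Phi_-|^2+y^2|\Phi_+\Phi_--v^2|^2+|m_zz+yS\Phi_+|^2+|yS\Phi_-+y'\bar zN|^2\\&+y'^2|\Phi_+|^2(|N|^2+|\bar z|^2)+\tfrac12g^2d^2,\end{aligned}\tag{5}$$

where $d=|\Phi_+|^2+|z|^2-|\Phi_-|^2-|\bar z|^2$. The first two terms cannot both vanish, so SUSY is broken.

For $m_z\ll gv,\,yv,\,y'v$ there is a minimum at $z=\bar z=S=N=0$ and $\Phi_\pm\simeq v$. Varying $\Phi_\pm\to e^{\pm t}\Phi_\pm$ gives $g^2d=m_z^2/2$. The terms quadratic in $z$ and $S$ are then

$$\tfrac12m_z^2|z|^2+|m_zz+yvS|^2+y^2v^2|S|^2.$$

Eliminating the heavy field $S$ leaves $m_z^2|z|^2$. Thus $z$ has mass $m_z$, and its F-term is

$$F=m_zv=\sqrt3\,m_{3/2}M_P.\tag{6}$$

Write $\Phi_\pm=v+(\sigma\pm\Pi)/\sqrt2$. The gauge multiplet absorbs $\Pi$, while $(S,\sigma)$ and $(N,\bar z)$ form massive pairs. The three masses are

$$M_V=2gv,\qquad M_\sigma=\sqrt2\,yv,\qquad m_N=y'v.\tag{7}$$

Integrating out the vector multiplet in the gauge $\Phi_\pm=\Sigma$ gives

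$$K_{\rm eff}=2|\Sigma|^2+|z|^2+|\bar z|^2-\frac{(|z|^2-|\bar z|^2)^2}{4|\Sigma|^2}+\dots\tag{8}$$

At low energy this is the effective theory of NTY, $K\supset-|z|^4/\tilde\Lambda^2$, with $\tilde\Lambda=2v$.

We take $m_{3/2}=100$ TeV and $m_z=5\times10^8$ GeV, so that $v=8.3\times10^{14}$ GeV. The two sets of couplings are as follows, with masses in GeV.

| Set | $g$ | $y$ | $y'$ | $M_V$ | $M_\sigma$ | $m_N$ | Used for |
|---|---|---|---|---|---|---|---|
| light | $10^{-2}$ | $3\times10^{-3}$ | $10^{-3}$ | $1.7\times10^{13}$ | $3.5\times10^{12}$ | $8.3\times10^{11}$ | $m_\phi\ge3\times10^{14}$ |
| heavy | 1 | 1 | 1 | $1.7\times10^{15}$ | $1.2\times10^{15}$ | $8.3\times10^{14}$ | $m_\phi\le3\times10^{14}$ |

We allow every Planck-suppressed operator that respects the gauge symmetry, the R-symmetry and the phase rotations of the hidden fields, treating the parameters of $W$ as spurions. This is the counterpart of the charge that NTY assign to $z$, and it makes the small couplings technically natural. In particular, $|\phi|^2|\Psi|^2/M_P^2$ has an arbitrary coefficient of order one for each hidden field $\Psi$.

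Let $\varphi=\phi-\langle\phi\rangle$ and $\kappa=\langle\phi\rangle/M_P^2$, and assume $m_\phi\lesssim\langle\phi\rangle$. Appendix A.1 shows that the leading couplings linear in $\varphi$ amount to the replacements

$$y\to y(1+c_y\kappa\varphi),\quad v^2\to v^2(1+c_v\kappa\varphi),\quad y'\to y'(1+c_N\kappa\varphi),$$
$$m_z\to m_z(1+c_z\kappa\varphi),\quad g^{-2}\to g^{-2}+c_g\kappa\varphi,\tag{9}$$

with all $c$'s at most of order one.

We write each partial width as $R_i\Gamma_0$, where $\Gamma_0=\kappa^2m_\phi^3$. If channel $i$ finally gives $n_i$ gravitinos, then

$$Y^{(\phi)}_{3/2}=\frac{3T_{\rm R}}{4m_\phi}\frac{\mathcal R\,\Gamma_0}{\Gamma_{\rm tot}},\qquad\mathcal R=\sum_in_iR_i,\tag{10}$$

with $\Gamma_{\rm tot}=(\pi^2g_*/90)^{1/2}T_{\rm R}^2/M_P$. As in NTY, reheating is taken to be perturbative. Above their hadron threshold, the rates of NTY give

$$\mathcal R_{\rm NTY}\simeq\frac{2}{512\pi^3}+\frac{22\lambda^2}{768\pi^3}\gtrsim10^{-4}.\tag{11}$$

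Consider first the light set, for which all states in (7) can be produced. Their fates are as follows.

- **The $z$ multiplet.** Its fermion is the goldstino, and its scalar decays into two gravitinos [7]. Each quantum gives at most two gravitinos.
- **The massive vector multiplet.** It decays with equal probability into a pair from the $z$ multiplet or a pair from the $\bar z$ multiplet. Each quantum gives at most two gravitinos on average.
- **The $(S,\sigma)$ pair.** It decays into $N\bar z$ with width $\sim y'^2M_\sigma/32\pi\sim3\times10^4$ GeV. Its largest effective coupling to states containing $z$ is $m_z/v$, from the $z$–$S$ mixing. The quartic term in (8) gives only $(M_\sigma/v)^3$. The branching fraction into gravitinos is therefore at most of order $(m_z/m_N)^2\simeq4\times10^{-7}$.
- **The $(N,\bar z)$ pair.** It decays into $LH_u$ with width $\sim(v/M_P)^2m_N/8\pi\sim4\times10^3$ GeV. The decay into a superpartner and a goldstino has width $\sim m_z^8/(16\pi m_N^3F^2)\sim10^{-15}$ GeV.

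The last two pairs decay early and simply add to the plasma. We therefore need only the channels that contain $z$ or a vector multiplet. For $m_\phi\gg M_V$, the equivalence theorem lets us treat $\Pi$ and the transverse multiplet $\mathcal W_\alpha$ as massless.

Substituting (9) into (4) gives couplings $\kappa\varphi\,\mathcal O$ in the superpotential. The $S$ term becomes

$$\kappa\varphi\Big[c_yM_\sigma S\sigma+\frac{c_yy}{2}S(\sigma^2-\Pi^2)-c_v\,yv^2S\Big].\tag{12}$$

The last piece is a mass mixing. For $m_\phi\gg M_\sigma$ it gives the inflaton an $S$ component $-c_v\kappa yv^2/m_\phi$. The cubic term $-\frac y2S\Pi^2$ then produces $\mathcal O=c_vM_\sigma^2\Pi^2/4m_\phi$.

The factor $M_\sigma^2/m_\phi^2$, relative to an unsuppressed coupling $m_\phi\Pi^2$, is the third ingredient of Section 1. If $\sigma$ were heavier than the inflaton, the symmetry breaking scale would follow $\varphi$ and this channel would have $R\sim1/64\pi$.

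The rate formula of Appendix A.2 now gives the following, with $\mathcal O$ shown up to sign.

| Channel | $\mathcal O$ | $R_i$ | $n_i\le$ |
|---|---|---|---|
| $S\Pi\Pi$ | $c_yyS\Pi^2/2$ | $\lvert c_y\rvert^2y^2/512\pi^3$ | 4 |
| $\Pi\Pi$ | $c_vM_\sigma^2\Pi^2/4m_\phi$ | $\lvert c_v\rvert^2M_\sigma^4/64\pi m_\phi^4$ | 4 |
| $N\bar z\Pi$ | $c_Ny'N\bar z\Pi/\sqrt2$ | $\lvert c_N\rvert^2y'^2/512\pi^3$ | 2 |
| $\mathcal{WW}$ | $c_gg^2\mathcal W^2/4$ | $\lvert c_g\rvert^2g^4/64\pi$ | 4 |
| $z\sigma$ | $c_zm_zz\sigma/\sqrt2$ | $\lvert c_z\rvert^2m_z^2/16\pi m_\phi^2$ | 2 |
| $z\Pi$ | $c_zm_zz\Pi/\sqrt2$ | $\lvert c_z\rvert^2m_z^2/16\pi m_\phi^2$ | 4 |

The $z$–$S$ mixing only shifts $c_z$ by an amount of order one in the $z\sigma$ channel. Summing the channels,

$$\mathcal R_{\rm light}\le\frac{|c_y|^2y^2}{128\pi^3}+\frac{|c_v|^2}{16\pi}\frac{M_\sigma^4}{m_\phi^4}+\frac{|c_N|^2y'^2}{256\pi^3}+\frac{|c_g|^2g^4}{16\pi}+\frac{3|c_z|^2}{8\pi}\frac{m_z^2}{m_\phi^2}.\tag{13}$$

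Corrections are of relative order $M_V^2/m_\phi^2$, up to logarithms. No term in (13) grows with $m_\phi$.

At $m_\phi=3\times10^{14}$ GeV and $|c|=1$, the five terms are $2.3\times10^{-9}$, $3.8\times10^{-10}$, $1.3\times10^{-10}$, $2.0\times10^{-10}$ and $3\times10^{-13}$. Hence

$$\mathcal R_{\rm light}\lesssim3\times10^{-9}\qquad(m_\phi\ge3\times10^{14}\ {\rm GeV}).\tag{14}$$

The remaining channels, $S\sigma$, $S\sigma\sigma$, $N\bar z$ and $N\bar z\sigma$, have total $R\lesssim6\times10^{-6}$. With the branching fractions above they add about $10^{-11}$ to $\mathcal R$. The channels $\tilde z\tilde z$ and $zz^\dagger$ of NTY are of order $(m_z/m_\phi)^4$.

For the heavy set, none of the states in (7) can be produced, and (8) applies with $\Sigma^2=v^2(1+c_v\kappa\varphi)$. The two-body rates are those of NTY. The quartic term also gives a four-body decay, computed in Appendix A.3. Together,

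$$\mathcal R_{\rm heavy}\lesssim\frac{5}{16\pi}\frac{m_z^4}{m_\phi^4}+\frac{|c_v|^2}{294912\,\pi^5}\frac{m_\phi^4}{v^4},\tag{15}$$

where the order-one coefficients of the first term are set to unity. Corrections are of relative order $m_\phi^2/v^2$, and three-body decays add only about $m_z^2/(256\pi^3v^2)\sim10^{-16}$. For $3\times10^{13}\le m_\phi/{\rm GeV}\le3\times10^{14}$ we obtain $\mathcal R_{\rm heavy}\lesssim2\times10^{-10}$.

The growth of (15) with $m_\phi$ shows why raising the thresholds is not enough. The Polonyi problem caps $v=F/m_z$ near $10^{15}$ GeV, so the heaviest inflatons need the light set.

## 3. Constraints on inflation models

### 3.1 Coherent oscillations

The results of this subsection are order-of-magnitude estimates. Like NTY, we assume that the Hubble-induced masses hold $z$ near the origin. We assume the same for the other fields without a VEV.

Since (8) reduces to their effective theory, their estimate for the oscillation of $z$ applies:

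$$Y^{(z)}_{3/2}\simeq6\,T_{\rm R}\frac{m_{3/2}^4}{m_z^5}\simeq0.1\,Y^{\rm(th)}_{3/2}.\tag{16}$$

The new fields with VEVs must also be checked. Set $|\Phi_\pm|=v+(r\pm C)/2$, where $r$ and $C$ are canonical with masses $M_\sigma$ and $M_V$. Hubble-induced terms $b_\pm H^2|\Phi_\pm|^2$ shift the minimum to

$$|\Phi_\pm|^2\simeq v^2\Big[1-(b_++b_-)\frac{H^2}{M_\sigma^2}\Big].$$

For $|b_\pm|\lesssim3$, the U(1) stays broken and no strings form if

$$H_{\rm inf}\lesssim M_\sigma/4.\tag{17}$$

For the light set this reads $H_{\rm inf}\lesssim9\times10^{11}$ GeV. For the heavy set it holds for any observationally allowed $H_{\rm inf}$.

Each field $\chi=r,C$ feels a tadpole $bH^2v\chi$, whose coefficient changes by $\Delta b=O(1)$ when inflation ends [15]. Treating the change as sudden gives an amplitude $\delta\chi=\Delta b\,H_{\rm inf}^2v/m_\chi^2$ and a number density $n_\chi=m_\chi\delta\chi^2/2$. Therefore

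$$Y_\chi=\frac{3T_{\rm R}}{4}\frac{n_\chi}{3H_{\rm inf}^2M_P^2}=\frac{\Delta b^2\,T_{\rm R}H_{\rm inf}^2v^2}{8m_\chi^3M_P^2}.\tag{18}$$

Take the light set at the upper end of (17).

- The field $C$ belongs to the vector multiplet and gives $2Y_C\simeq0.03\,\Delta b^2\,Y^{\rm(th)}_{3/2}$.
- The field $r$ has $Y_r\simeq1.4\,\Delta b^2\,Y^{\rm(th)}_{3/2}$, but its branching fraction into gravitinos is below $10^{-6}$. Its oscillation changes $M_V$ adiabatically, since $|\dot M_V|/M_V^2\lesssim0.05$.

For the heavy set both contributions are negligible.

Two smaller sources remain. Inflaton annihilation gives $Y\lesssim T_{\rm R}H_{\rm inf}/M_P^2$ [16], at most a percent of (1). In hybrid models, the inflationary superpotential $W_{\rm inf}$ also induces a tadpole $FW_{\rm inf}^*z/M_P^2$. If the inflationary field has the value $X_e$ when inflation ends, the argument leading to (18) gives

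$$Y\sim\frac{5\,T_{\rm R}m_{3/2}^2X_e^2}{M_P^2\max(H_{\rm inf},m_z)^3}.$$

This is at most a few percent of (1) for the hybrid and smooth hybrid models with $m_\phi\gtrsim3\times10^{13}$ GeV.

### 3.2 Dynamical origin of SUSY breaking

We now generate $m_z$ with the IYIT dynamics [8], arranged as in Ref. [10]. An SU(2) gauge theory has four doublets $Q_i$, which are neutral under the U(1) and the R-symmetry. Its six mesons obey the quantum constraint

$$\sum_{A=0}^5\mathcal M_A^2=u^4,\qquad\mathcal M_0=\frac{Q_1Q_2+Q_3Q_4}{\sqrt2}.$$

Naive dimensional analysis [17] gives $u\simeq\Lambda/4\pi$. We add five singlets $Z_a$ and replace the first term of (4) by

$$W=\frac{z\Phi_-\mathcal M_0}{M_*}+\sum_{a=1}^5Z_a(\eta_a\mathcal M_a+h_aH_uH_d).\tag{19}$$

The $\eta_a$ are distinct and of order one, and $h_a\sim10^{-2}$. The $Z_a$ equations set $\mathcal M_a=0$, so $\mathcal M_0=u^2$ and

$$m_z=\frac{u^2}{M_*},\qquad F=\lambda u^2,\qquad\lambda\equiv\frac{v}{M_*}.\tag{20}$$

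The quantity $\lambda$ is the IYIT Yukawa coupling of $z$. The essential difference from NTY is that $m_z=F/v$ no longer depends on $\lambda$, so (16) does not bound $\lambda$ from below.

We take $\lambda=10^{-4}$. Then $u=6.4\times10^{13}$ GeV and $\Lambda\simeq8\times10^{14}$ GeV. The lightest hadrons $\pi_a\simeq\mathcal M_a/u$ pair with the $Z_a$ at a mass $m_\pi\sim u$.

The couplings $h_a$ leave no hadron stable. Heavier hadrons cascade to the $(\pi_a,Z_a)$ multiplets, which decay promptly into Higgs multiplets. These couplings also make the vacuum metastable along the flat direction $H_uH_d$. The negative quartic coupling there is only of order $\lambda^2h_a^2$, so tunneling is negligible.

The strong sector contributes gravitinos in two ways. The first is the direct decay into $z$ and hadrons. For $m_\phi\gg\Lambda$, Appendix A.2 gives $R\simeq\lambda^2/128\pi^3$. For $2m_\pi\ll m_\phi\ll\Lambda$, the expansion $\mathcal M_0\simeq u^2-\frac12\sum\pi_a^2$ gives $R\simeq5\lambda^2/512\pi^3$. In both cases

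$$\delta\mathcal R\simeq\frac{\lambda^2}{64\pi^3}=5\times10^{-12}\tag{21}$$

up to a factor of order one.

The second is the emission of $z$ during the hadronic cascade. This cannot be computed at strong coupling, so we give a worst-case estimate.

- Up to gravitational effects, every amplitude connecting the hadrons to $z$ contains $\lambda$.
- The emission probability per hadron is then of order $(\lambda/4\pi)^2\ln(m_\pi/m_z)$, allowing for a soft logarithm.
- By energy conservation, one decay gives at most $m_\phi/m_\pi$ of the lightest hadrons.

Even if every inflaton decayed into the maximal number of hadrons, the yield would be

$$Y^{\rm(had)}_{3/2}\lesssim\frac{3T_{\rm R}}{4m_\phi}\cdot\frac{m_\phi}{m_\pi}\cdot\frac{2\lambda^2}{16\pi^2}\ln\frac{m_\pi}{m_z}\simeq0.1\,Y^{\rm(th)}_{3/2}.\tag{22}$$

The inflaton mass cancels, so (22) holds on both sides of $m_\phi=\Lambda$. At fixed $F$ it scales as $\lambda^{5/2}$. An unexpectedly large strong-coupling coefficient could therefore be offset by a slightly smaller $\lambda$.

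### 3.3 Allowed inflation models

In pure gravity mediation $H_uH_d$ is neutral [1]. A generic Kähler potential therefore contains $c_H|\phi|^2H_uH_d/M_P^2+{\rm h.c.}$ with $|c_H|\sim1$. Appendix A.2 then gives

$$\Gamma_{\rm tot}\ge\frac{|c_H|^2}{4\pi}\Gamma_0.\tag{23}$$

Inserting this in (10) and dividing by (1), both $T_{\rm R}$ and $\langle\phi\rangle$ drop out:

$$\frac{Y^{(\phi)}_{3/2}}{Y^{\rm(th)}_{3/2}}\le\frac{4.7\times10^{22}\ {\rm GeV}}{|c_H|^2\,m_\phi}\;\mathcal R.\tag{24}$$

For unit coefficients, the right-hand side takes the following values.

| Hidden sector | Range of $m_\phi$ (GeV) | Right-hand side of (24) |
|---|---|---|
| NTY | $3\times10^{13}$ to $3\times10^{14}$ | $\gtrsim10^5$ to $10^4$ |
| heavy set | $3\times10^{13}$ to $3\times10^{14}$ | $\lesssim0.03$ |
| light set | above $3\times10^{14}$ | $\lesssim0.5\,(3\times10^{14}\,{\rm GeV}/m_\phi)$ |

This gives (3). Adding the estimates (16), (18) and (22) brings the total non-thermal yield to about $0.7\,Y^{\rm(th)}_{3/2}$ at the worst point. For $m_\phi<3\times10^{13}$ GeV the heavy set satisfies $m_\phi<\Lambda$, and the analysis of NTY applies unchanged.

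It remains to check (17) for the light set. The hybrid, smooth hybrid and two-field new inflation models have

$$W_{\rm inf}=X(g_I\phi^n-v_I^2),\qquad n\ge2.$$

Here $m_\phi=nv_I^2/\langle\phi\rangle$ and $H_{\rm inf}=v_I^2/\sqrt3M_P$, so

$$H_{\rm inf}=\frac{m_\phi\langle\phi\rangle}{\sqrt3\,nM_P}.\tag{25}$$

In these two-field models every width, including (23), is halved, which leaves (24) unchanged. The thermal bound $T_{\rm R}\le3\times10^9$ GeV means $\Gamma_{\rm tot}\le19$ GeV for $g_*=228.75$. Then $\Gamma_{\rm tot}\ge|c_H|^2\Gamma_0/8\pi$ gives

$$m_\phi\langle\phi\rangle\lesssim\frac{7\times10^{30}\ {\rm GeV}^2}{|c_H|}\Big(\frac{3\times10^{14}\ {\rm GeV}}{m_\phi}\Big)^{1/2}.\tag{26}$$

For $|c_H|\simeq1$, (25) and (26) imply $H_{\rm inf}\lesssim9\times10^{11}$ GeV throughout the range of the light set. Condition (17) thus follows from the thermal bound. Large-field models, with $m_\phi\sim H_{\rm inf}\sim10^{13}$ GeV, fall in the range of the heavy set.

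One may instead treat $T_{\rm R}$ as an input, as NTY do, without relying on $c_H$. At $T_{\rm R}=3\times10^9$ GeV, (10) becomes

$$Y^{(\phi)}_{3/2}=3.6\times10^{-6}\;\mathcal R\,\Big(\frac{m_\phi\langle\phi\rangle}{10^{30}\ {\rm GeV}^2}\Big)^2.\tag{27}$$

We require this to stay below the thermal value $6\times10^{-13}$. With (11) the limit is $m_\phi\langle\phi\rangle\lesssim4\times10^{28}$ GeV². With (14) it is $7\times10^{30}$ GeV². The allowed VEV thus grows by a factor of about 180 for the light set, and by at least 700 for the heavy set.

Two typical points illustrate the change.

| Model | $m_\phi$ (GeV) | $\langle\phi\rangle$ (GeV) | $Y^{(\phi)}_{3/2}$, NTY | $Y^{(\phi)}_{3/2}$, this work |
|---|---|---|---|---|
| smooth hybrid | $1.5\times10^{14}$ | $1.4\times10^{16}$ | $\gtrsim10^{-9}$ | $\lesssim3\times10^{-16}$ (heavy) |
| hybrid | $4\times10^{14}$ | $8\times10^{15}$ | $\gtrsim3\times10^{-9}$ | $\lesssim10^{-13}$ (light) |

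In the second case the inflaton is heavier than all the states in (7) and than the lightest hadrons.

The ratio (24) does not involve the LSP mass. A heavier LSP lowers the allowed $T_{\rm R}$, which only makes (17) easier to satisfy. For $m_{3/2}=10^3$ TeV we scale $m_z\propto m_{3/2}^{4/5}$, which keeps (16) fixed and gives $v\propto m_{3/2}^{1/5}$. Holding the masses (7) of the light set fixed then lowers $g$, $y$ and $y'$. The bound (14) improves to $1.4\times10^{-9}$, and the conclusion is the same.

## 4. Conclusions

Gravitino overproduction can be avoided without closing the inflaton decay into the SUSY breaking sector. In the model defined by (4) and (19), the leading channels that produce gravitinos are controlled by the small quantities $y^2$, $y'^2$, $g^4$, $\lambda^2$ and $(M_\sigma/m_\phi)^4$. The hierarchy $m_\phi\lesssim\Lambda$ is no longer needed. For generic Planck-suppressed couplings, inflaton decay then constrains heavy-inflaton models no more strongly than thermal production does.

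The direct rates (13) and (15) are leading-order perturbative results. The coherent oscillations and the hadronic cascade are order-of-magnitude estimates, and the numerical factor in (3) depends on coefficients of order one. The price is an extra U(1) sector with an input scale $v\sim10^{15}$ GeV and small, technically natural couplings. We have not covered models with both $m_\phi>3\times10^{14}$ GeV and $H_{\rm inf}>10^{12}$ GeV. In the class (25), these satisfy the thermal bound only if $c_H$ is suppressed.

## Appendix A. Inflaton couplings and decay rates

### A.1 Couplings

We follow the method of Ref. [5]. The terms of the Kähler potential linear in $\varphi$ are

$$K\supset\varphi\Big(\kappa M_P^2+\sum_i\zeta_i|\Psi_i|^2\Big)+{\rm h.c.},\qquad\zeta_i=O(\kappa).$$

They are removed by the Kähler transformation $W\to e^{\kappa\varphi}W$ and the holomorphic rescalings $\Psi_i\to e^{-\zeta_i\varphi}\Psi_i$. A superpotential monomial $p(\phi)\prod_i\Psi_i$ is thereby multiplied by

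$$1+\Big(\kappa+\partial_\phi\ln p-\sum_i\zeta_i\Big)\varphi .$$

The anomalies of these transformations add terms of order $\kappa\varphi/8\pi^2$ to the gauge kinetic functions, on top of any tree-level dependence. This proves (9).

The other allowed operators are negligible by power counting.

- The spurion rule admits $\kappa\varphi^\dagger\Phi_+\Phi_-$ only with a factor $v^2/M_P^2$. This operator and $\kappa\varphi|\Psi|^4/M_P^2$ give $R\lesssim(v/M_P)^4\sim10^{-14}$ or $R\sim10^{-7}(m_\phi/M_P)^4$.
- The quartic terms in (4) and (19) give four-body decays with $R\sim10^{-7}(m_\phi/M_P)^2$ or less.
- Effects of $W_0$ give $R\lesssim(m_{3/2}/m_z)^4\sim10^{-15}$ [11].

### A.2 Decay through a chiral operator

Take $W=\frac12m_\phi\varphi^2+\kappa\varphi\,\mathcal O$. Eliminating the auxiliary field of $\varphi$ gives

$$\mathcal L\supset\kappa\varphi\,(F_{\mathcal O}-m_\phi\mathcal O^\dagger)+{\rm h.c.}$$

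Let $\rho(s)=\int d^4x\,e^{ipx}\langle\mathcal O(x)\mathcal O^\dagger(0)\rangle$ for the lowest component, with $s=p^2$. By supersymmetry, the corresponding function for $F_{\mathcal O}$ is $s\rho(s)$. The two terms do not interfere for massless final states, so

$$\Gamma=\frac{\kappa^2}{2m_\phi}\cdot2m_\phi^2\,\rho(m_\phi^2),\qquad R=\frac{\rho(m_\phi^2)}{m_\phi^2}.\tag{A1}$$

With a mass term $m_\phi X\varphi$ instead, $\varphi$ and $X$ each decay through one of the two terms, and the width is halved.

For a product of $k$ distinct free fields, $\rho$ is the massless phase-space volume $I_k$:

$$I_2=\frac1{8\pi},\qquad I_3=\frac{s}{256\pi^3},\qquad I_4=\frac{s^2}{24576\pi^5}.$$

A squared field multiplies $\rho$ by 2. A Weyl bilinear $\psi\psi$ multiplies it by $2s_{\psi\psi}$, where $s_{\psi\psi}$ is the squared invariant mass of the pair. These rules give the table of channels in Section 2. For example, $\mathcal W^2/4$ has $\rho=2sI_2/16=s/64\pi$.

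The operator $\lambda z\mathcal M_0$ consists of four products of three fields, each with coefficient $\lambda/\sqrt2$. Hence $R=\lambda^2/128\pi^3$, which agrees with the sum of the three-body rates in Refs. [4, 7].

Finally, the equation of motion of $\varphi$ turns $K\supset c_H\kappa\varphi^\dagger H_uH_d$ into $\mathcal O=-c_Hm_\phi H_uH_d$. The two doublet components give $R=|c_H|^2/4\pi$, which is (23).

### A.3 Four-body decay

For the heavy set, (8) contains

$$\delta K=\frac{c_v\kappa\varphi}{8v^2}|z|^4+{\rm h.c.}$$

This has the form of Appendix A.2, with

$$\mathcal O=\frac{c_v}{8v^2}\Big(-\frac14\bar D^2\Big)\big(z^2z^{\dagger2}\big).$$

The part of its lowest component that creates four particles is $-(c_v/8v^2)\,z^2\,\bar{\tilde z}\bar{\tilde z}$. In four-body phase space, the mean squared invariant mass of any pair is $s/6$. Therefore

$$\rho=\frac{|c_v|^2}{64v^4}\cdot2\cdot\frac{2s}{6}\,I_4,\qquad R=\frac{|c_v|^2}{2359296\,\pi^5}\frac{m_\phi^4}{v^4}.$$

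Four quanta give at most eight gravitinos, which yields the second term of (15).
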